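\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{landau}{Landau's criterion}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\title{A short proof of Delaygue's criterion for the integrality of mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delaygue determined, in terms of Landau's step function, exactly when the series $q(z)=z\exp(G(z)/F(z))$ attached to a balanced integral ratio of factorials has integer coefficients. We give a short elementary proof of this criterion and of its counterpart for mirror-type maps. It uses neither Dwork's theorem on formal congruences nor any generalization of it. We extend the factorial ratio to real arguments and obtain one congruence, valid for every prime, from which both halves of the criterion follow.
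\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mirror maps}

A hypergeometric equation with solutions $F(z)$ and $G(z)+F(z)\log z$, where $F(0)=1$ and $G(0)=0$, has a distinguished local parameter $q(z):=z\exp(G(z)/F(z))$. This parameter is called the \emph{canonical coordinate}, and the expansion of $z$ in powers of $q$ is the \emph{mirror map}. Such series enter the enumeration of rational curves on Calabi--Yau threefolds, where their coefficients were found to be integers in spite of the denominators of $G$ and of the exponential (see \cite{BvS}). Since $z+z^2\Z[[z]]$ is a group under composition, it is enough to study this phenomenon for $q(z)$.

Let $\be=(e_1,\dots,e_I)$ and $\bff=(f_1,\dots,f_J)$ be nonempty sequences of positive integers, with sums $|\be|$ and $|\bff|$. For real $y\geq0$, put $H_y:=\sum_{1\leq k\leq y}1/k$. For $n\in\N=\{0,1,\dots\}$, put
$$
\cQ(n):=\frac{(e_1n)!\cdots(e_In)!}{(f_1n)!\cdots(f_Jn)!}.
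$$
We are concerned with the canonical coordinate formed from
$$
F(z):=\sum_{n\geq0}\cQ(n)z^n,\qquad
G(z):=\sum_{n\geq1}\cQ(n)\Big(\sum_{i=1}^Ie_iH_{e_in}-\sum_{j=1}^Jf_jH_{f_jn}\Big)z^n,
$$
and with the \emph{mirror-type maps}, defined for integers $L\geq1$ by
$$
q_L(z):=\exp\big(G_L(z)/F(z)\big),\qquad G_L(z):=\sum_{n\geq1}\cQ(n)H_{Ln}z^n.
$$

\subsection{Statement of the criterion}

Assume that $|\be|=|\bff|$, and let $M$ be the largest term of the two sequences. \emph{Landau's function}
$$
\Delta(x):=\sum_{i=1}^I\lfloor e_ix\rfloor-\sum_{j=1}^J\lfloor f_jx\rfloor
$$
then has period $1$ and vanishes on $[0,1/M)$. Its sign governs the integrality of $F$, by a classical result from \cite{Landau}.

\begin{landau}
The numbers $\cQ(n)$, $n\in\N$, are all integers if and only if $\Delta\geq0$ on $[0,1]$.
\end{landau}

The integrality of $q(z)$ was established in stages. Lian and Yau \cite{LY} treated $\cQ(n)=(pn)!/n!^p$ with $p$ prime. Zudilin \cite{Zudilin} obtained a larger family, and Krattenthaler and Rivoal \cite{KR} covered every case in which $\Delta$ is nondecreasing on $[0,1)$. Delaygue \cite{Del} then gave the complete answer, in the following two theorems. Our purpose is to give a simpler proof of them.

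\begin{theo}[Delaygue]\label{th1}
Suppose that $\be$ and $\bff$ have no common term, that $|\be|=|\bff|$, and that $\Delta\geq0$ on $[0,1]$ (equivalently, that every $\cQ(n)$ is an integer).
\begin{itemize}
\item[$(i)$] If $\Delta\geq1$ on $[1/M,1)$, then $q(z)\in z\Z[[z]]$.
\item[$(ii)$] If $\Delta$ has a zero in $[1/M,1)$, then $q(z)\notin z\Z_p[[z]]$ for every sufficiently large prime~$p$.
\end{itemize}
\end{theo}

\begin{theo}[Delaygue]\label{th2}
Under the same hypotheses, let $L\in\{1,\dots,M\}$.
\begin{itemize}
\item[$(i)$] If $\Delta\geq1$ on $[1/M,1)$, then $q_L(z)\in\Z[[z]]$.
\item[$(ii)$] If $\Delta$ has a zero in $[1/M,1)$, then $q_L(z)\notin\Z_p[[z]]$ for every sufficiently large prime~$p$.
\end{itemize}
\end{theo}

\begin{Remarks}\leavevmode
\begin{itemize}
\item The papers \cite{LY,Zudilin,KR} rely on Dwork's theorem on formal congruences \cite{Dwork}. To reach assertions $(i)$, Delaygue proves a generalization of that theorem by a double induction, verifies its hypotheses for $\cQ$, and combines it with estimates for harmonic sums. This takes fifteen lemmas. Further generalizations of Dwork's theorem underlie the versions of the criterion for several variables \cite{DelMulti} and for rational hypergeometric parameters \cite{DRR}. To our knowledge, all earlier proofs of assertions $(i)$ in full generality follow this route.
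\item Adolphson and Sperber \cite{AS} restated the condition on $\Delta$ in terms of lattice polytopes. Under other hypotheses, the integrality of canonical coordinates has been approached through Dwork crystals \cite{BV3}, Frobenius structures \cite{VM} and homological mirror symmetry \cite{GHHPS}.
\end{itemize}
\end{Remarks}

\subsection{Plan of the proof of Theorems \ref{th1} and \ref{th2}}

Dwork's method compares $\cQ(pn+a)$ with $\cQ(n)$, where $0\leq a<p$. Their quotient need not be $p$-adically bounded as $n$ varies. We compare $\cQ(pn+a)$ with $\cQ(n+a/p)$ instead, after extending $\cQ$ to real arguments by taking integer parts. The quotient is then exactly $p^{\Delta(a/p)}$ times a unit.

In Section \ref{sec:cong}, we apply this comparison to the linear recurrence that defines the coefficients of $G/F$ or $G_L/F$. The result is Proposition \ref{prop}. Section \ref{sec:padic} recalls the Dieudonn\'e--Dwork lemma, with its proof. Assertions $(i)$ follow in Section \ref{sec:i} by iterating Proposition \ref{prop}, and assertions $(ii)$ follow in Section \ref{sec:ii} by evaluating it at one point. These four sections use no outside result. Section \ref{sec:further}, which is not needed for the criterion, applies the same argument to roots of mirror-type maps and to several variables.

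Some of the ingredients are borrowed. Factorial ratios with a real argument go back to Chebyshev \cite{Cheb}. The proof of Lemma \ref{lem:U} is the usual argument behind Morita's $p$-adic gamma function \cite{Morita}, and for integer arguments the lemma appears in \cite{Del}. The decomposition \eqref{split} is an elementary analogue of the contraction property of the Cartier operator used by Beukers and Vlasenko \cite{BV1}. A related recursion on base-$p$ digits occurs in the work of Pineda Montoya \cite{PM} on supercongruences, which takes Delaygue's criterion as an input. Finally, Section \ref{sec:ii} is a shortened form of Delaygue's argument: the idea of testing a coefficient of index less than $2p$ and the underlying inequalities are his.

\section{A formal congruence}\label{sec:cong}

We keep the hypotheses common to Theorems \ref{th1} and \ref{th2}, and write $\{x\}=x-\lfloor x\rfloor$. For real $x\geq0$, put
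$$
\cQ(x):=\frac{\lfloor e_1x\rfloor!\cdots\lfloor e_Ix\rfloor!}{\lfloor f_1x\rfloor!\cdots\lfloor f_Jx\rfloor!}.
$$
In order to treat both theorems at once, let $h$ be any one of the functions
$$
h_0(x):=\sum_{i=1}^Ie_iH_{e_ix}-\sum_{j=1}^Jf_jH_{f_jx},\qquad h_L(x):=H_{Lx}\quad(1\leq L\leq M).
$$
Fix a prime $p$, and define rational numbers $\tau_k$ and $\delta_k$ by
\begin{equation}\label{deftau}
\tau(z)=\sum_{k\geq1}\tau_kz^k:=\frac1{F(z)}\sum_{n\geq1}\cQ(n)h(n)z^n,\qquad
\sum_{k\geq1}\delta_kz^k:=\frac{\tau(z^p)}p-\tau(z).
\end{equation}
Thus $\exp\tau(z)$ is $q(z)/z$ if $h=h_0$, and $q_L(z)$ if $h=h_L$.

Let $\cC$ be the set of functions $\varphi:[0,\infty)\to\Z_p$ such that
$$
\varphi(x+p^s)\equiv\varphi(x)\pmod{p^s}\qquad\text{for all $x\geq0$ and $s\in\N$}.
$$
No continuity in the real variable is required. For $\varphi\in\cC$ and $x\geq0$, define
$$
R_\varphi(x):=\varphi(x)\cQ(x)h(x)-\sum_{1\leq k\leq x}\tau_k\,\varphi(x-k)\cQ(x-k).
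$$
The function $R_1$, obtained for $\varphi=1$, has rational values and does not depend on $p$. It vanishes on $\N$ by the definition of $\tau$. If $\{x\}<1/M$, then $\lfloor cx\rfloor=c\lfloor x\rfloor$ for $c=1,\dots,M$, so that $R_1(x)=R_1(\lfloor x\rfloor)$. Therefore
\begin{equation}\label{vanish}
R_1(x)=0\qquad\text{whenever }\{x\}<1/M.
\end{equation}
Lastly, define $U(x)$ for $x\geq0$ by
\begin{equation}\label{defU}
\cQ(px)=p^{\Delta(x)}U(x)\cQ(x).
\end{equation}

\begin{propo}\label{prop}
For every $\varphi\in\cC$, there is $\psi\in\cC$ such that, for all $x\geq0$,
\begin{multline}\label{main}
R_\varphi(px)\equiv U(\{x\})\varphi(p\{x\})\,p^{\Delta(x)-1}R_1(x)+p^{\Delta(x)}R_\psi(x)\\
+\sum_{1\leq k\leq px}\delta_k\,\varphi(px-k)\cQ(px-k)\pmod{\Z_p}.
\end{multline}
\end{propo}

\subsection{A preparatory lemma}

\begin{lemma}\label{lem:U}
For all $x\geq0$ and $s\in\N$, we have
$$
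U(x)\in\Z_p^\times,\qquad U(x+p^s)\equiv U(x)\pmod{p^{s+1}},\qquad\cQ(x)\in\Z_p.
$$
\end{lemma}

\begin{proof}
For real $y\geq0$, let $\gamma(y)$ be the product of the integers prime to $p$ in $(0,py]$. Separating the multiples of $p$ gives $\lfloor py\rfloor!=p^{\lfloor y\rfloor}\lfloor y\rfloor!\,\gamma(y)$. Hence
$$
U(x)=\frac{\gamma(e_1x)\cdots\gamma(e_Ix)}{\gamma(f_1x)\cdots\gamma(f_Jx)}\in\Z_p^\times.
$$
The integers in $(py,py+p^{s+1}]$ form a complete residue system modulo $p^{s+1}$. So, to this modulus, $\gamma(y+p^s)\equiv\omega\gamma(y)$, where $\omega$ is the product of the units of $\Z/p^{s+1}\Z$. It follows that $U(x+p^s)\equiv\omega^{|\be|-|\bff|}U(x)=U(x)$. Finally, $\cQ=1$ on $[0,1/M)$, so iterating \eqref{defU} gives
\begin{equation}\label{val}
v_p(\cQ(x))=\sum_{\ell\geq1}\Delta(x/p^\ell),
\end{equation}
which is nonnegative.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

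Put $\varphi^*(x):=U(x)\varphi(px)$. By Lemma \ref{lem:U} and the definition of $\cC$,
$$
\varphi^*(x+p^s)\equiv\varphi^*(x)\pmod{p^{s+1}}\qquad(x\geq0,\ s\in\N).
$$
The case $s=0$ shows that $\psi(x):=\big(\varphi^*(x)-\varphi^*(\{x\})\big)/p$ has values in $\Z_p$. The general case then shows that $\varphi^*$ and $\psi$ belong to $\cC$. Since $\{x-k\}=\{x\}$ for every integer $k$, we have
\begin{equation}\label{split}
R_{\varphi^*}(x)=\varphi^*(\{x\})R_1(x)+pR_\psi(x).
\end{equation}
On the other hand, \eqref{defU} and the periodicity of $\Delta$ give
$$
p^{\Delta(x)-1}R_{\varphi^*}(x)=\varphi(px)\cQ(px)\frac{h(x)}p-\sum_{1\leq k\leq x}\frac{\tau_k}p\,\varphi(px-pk)\cQ(px-pk).
$$
Subtracting this from $R_\varphi(px)$ and using the definition of $\delta_k$, we obtain
\begin{multline}\label{exact}
R_\varphi(px)-p^{\Delta(x)-1}R_{\varphi^*}(x)\\
=\varphi(px)\cQ(px)\Big(h(px)-\frac{h(x)}p\Big)+\sum_{1\leq k\leq px}\delta_k\,\varphi(px-k)\cQ(px-k).
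\end{multline}
The first term on the right lies in $\Z_p$, because $H_{py}-H_y/p$ is the sum of $1/k$ over the integers $k\in(0,py]$ prime to $p$. Substituting \eqref{split} into \eqref{exact} gives \eqref{main}.\qed

\section{A $p$-adic form of integrality}\label{sec:padic}

The numbers $\delta_k$ of \eqref{deftau} decide whether $\exp\tau(z)$ is $p$-integral. This fact is classical (see, for instance, \cite[Lemma 5]{Zudilin}), and we include a standard proof.

\begin{lemma}[Dieudonn\'e--Dwork]\label{lem:DD}
We have $\exp\tau(z)\in\Z_p[[z]]$ if and only if $\delta_n\in\Z_p$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Define $b_1,b_2,\dots$ recursively by $\tau_n=\sum_{m\mid n}b_{n/m}/m$. Then
$$
\exp\tau(z)=\prod_{n\geq1}(1-z^n)^{-b_n}\qquad\text{and}\qquad-\delta_n=\sum_{m\mid n,\ p\nmid m}\frac{b_{n/m}}m.
$$
Recall that $(1-z)^{-b}\in\Z_p[[z]]$ for $b\in\Z_p$. Hence, if $b_1,\dots,b_{n-1}\in\Z_p$, both $-\delta_n$ and the coefficient of $z^n$ in $\exp\tau(z)$ are congruent to $b_n$ modulo $\Z_p$. By induction, each of the two conditions holds if and only if every $b_n$ is in $\Z_p$.
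\end{proof}

\section{Proof of assertions $(i)$ of Theorems \ref{th1} and \ref{th2}}\label{sec:i}

Suppose that $\Delta\geq1$ on $[1/M,1)$, and let $p$ be any prime. We prove the following assertion by induction on $r\in\N$:
$$
\mathcal{A}_r:\qquad R_\varphi(x)\in\Z_p\quad\text{for all $\varphi\in\cC$ and all $x\in[0,p^r/M)$}.
$$
If $x<1/M$, then $h(x)=0$ and the sum in $R_\varphi(x)$ is empty. So $\mathcal{A}_0$ holds.

Assume $\mathcal{A}_r$, and let $x\in[0,p^r/M)$. In \eqref{main}, the term $p^{\Delta(x)}R_\psi(x)$ lies in $\Z_p$. So does $p^{\Delta(x)-1}R_1(x)$: either $\{x\}\geq1/M$ and $\Delta(x)\geq1$, or $\{x\}<1/M$ and $R_1(x)=0$ by \eqref{vanish}. Writing $y=px$, we find that, for all $\varphi\in\cC$ and $y\in[0,p^{r+1}/M)$,
\begin{equation}\label{reduced}
R_\varphi(y)\equiv\sum_{1\leq k\leq y}\delta_k\,\varphi(y-k)\cQ(y-k)\pmod{\Z_p}.
\end{equation}
First take $\varphi=1$ and let $y=n$ be a positive integer. Since $R_1(n)=0$ and $\cQ(0)=1$, we get
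$$
\delta_n\equiv-\sum_{1\leq k<n}\delta_k\cQ(n-k)\pmod{\Z_p}.
$$
Thus, successively, $\delta_n\in\Z_p$ for every $n<p^{r+1}/M$. The right-hand side of \eqref{reduced} therefore lies in $\Z_p$ for every $\varphi\in\cC$ and $y<p^{r+1}/M$, which is $\mathcal{A}_{r+1}$.

In the course of the induction we have shown that $\delta_n\in\Z_p$ for all $n$. By Lemma \ref{lem:DD}, $\exp\tau(z)\in\Z_p[[z]]$. As $p$ is arbitrary, $\exp\tau(z)\in\Z[[z]]$.\qed

\section{Proof of assertions $(ii)$ of Theorems \ref{th1} and \ref{th2}}\label{sec:ii}

Suppose that $\Delta(t)=0$ for some $t\in[1/M,1)$. The next lemma, proved at the end of the section, will show that the term $p^{\Delta(x)-1}R_1(x)$ in \eqref{main} can now have $p$ in its denominator.

\begin{lemma}\label{lem:pos}
We have $R_1(1+t)>0$.
\end{lemma}

Put $n:=\lceil p(1+t)\rceil$ and $x:=n/p$, so that $1+t\leq x<1+t+1/p$. For every sufficiently large prime $p$, we have $\lfloor cx\rfloor=\lfloor c(1+t)\rfloor$ for $c=1,\dots,M$, the fixed rational numbers $h(1+t)$ and $\tau_1$ lie in $\Z_p$, and $R_1(1+t)$ lies in $\Z_p^\times$. Consequently $\Delta(x)=0$, $R_1(x)=R_1(1+t)$ and, for all $\psi\in\cC$,
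$$
R_\psi(x)=\psi(x)\cQ(1+t)h(1+t)-\tau_1\psi(x-1)\cQ(t)\in\Z_p.
$$
Since $R_1(px)=R_1(n)=0$, Proposition \ref{prop} with $\varphi=1$ reads
$$
\sum_{k=1}^n\delta_k\cQ(n-k)\equiv-\frac{U(\{x\})R_1(1+t)}p\not\equiv0\pmod{\Z_p}.
$$
Hence some $\delta_k$ is not in $\Z_p$, and $\exp\tau(z)\notin\Z_p[[z]]$ by Lemma \ref{lem:DD}. This proves assertions $(ii)$.

\begin{proof}[Proof of Lemma \ref{lem:pos}]
As $\tau_1=\cQ(1)h(1)$, we have
$$
R_1(1+t)=\cQ(1+t)h(1+t)-\cQ(1)\cQ(t)h(1).
$$
It therefore suffices to show that
\begin{equation}\label{ineq}
\cQ(1+t)>\cQ(1)\cQ(t)\qquad\text{and}\qquad h(1+t)\geq h(1)>0.
\end{equation}
The integer $M$ occurs in exactly one of $\be$ and $\bff$, so $\Delta(1/M)\neq0$. Thus $t>1/M$, and the nonnegative function $\Delta$ is positive on an interval to the right of $1/M$.

If $w$ is continuously differentiable on $(0,\infty)$ and $y>0$ satisfies $\Delta(y)=0$, partial summation gives
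$$
\sum_{i=1}^I\sum_{1\leq k\leq e_iy}w(k/e_i)-\sum_{j=1}^J\sum_{1\leq k\leq f_jy}w(k/f_j)=-\int_0^y\Delta(u)w'(u)\,du.
$$
Take $w(u)=\log(1+1/u)$ and $y=t$. Since $\frac{\lfloor c(1+t)\rfloor!}{c!\,\lfloor ct\rfloor!}=\prod_{1\leq k\leq ct}(1+c/k)$ for every positive integer $c$, we obtain
$$
\log\frac{\cQ(1+t)}{\cQ(1)\cQ(t)}=\int_0^t\frac{\Delta(u)}{u(u+1)}\,du>0.
$$
This is the first part of \eqref{ineq}. The second part is clear for $h=h_L$ with $L\geq1$. For $h=h_0$, it follows on taking $w(u)=1/u$, which gives $h_0(y)=\int_0^y\Delta(u)u^{-2}\,du$ for $y=1$ and $y=1+t$.
\end{proof}

\section{Two further applications}\label{sec:further}

The argument of Sections \ref{sec:cong}--\ref{sec:i} also recovers two later integrality results of Delaygue.

\subsection{Roots of mirror-type maps}

\begin{propo}[Delaygue, \cite{DelRoots}]
In case $(i)$ of Theorem \ref{th2}, let $D_L$ be the least common multiple of $1,\dots,\lfloor M/L\rfloor$. Then $q_L(z)^{1/D_L}\in\Z[[z]]$.
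\end{propo}

\begin{proof}
Take $h=h_L/D_L$. The only step affected is the integrality of the first term on the right of \eqref{exact}. That term vanishes if $px<1/L$, so it suffices to prove that $v_p(\cQ(y))\geq a:=v_p(D_L)$ for $y\geq1/L$. Let $\ell\geq0$ be the least integer with $y/p^{\ell+1}<1$. Then $y/p^\ell\geq1/L$. Since $p^a\leq M/L$, the $a$ numbers $y/p^{\ell+1},\dots,y/p^{\ell+a}$ lie in $[1/M,1)$, and \eqref{val} gives the required bound.
\end{proof}

\subsection{Mirror maps in several variables}

Let the terms of $\be$ and $\bff$ now be nonzero vectors of $\N^d$, with $|\be|=|\bff|$. For $L\in\N^d$, define $\cQ$, $\Delta$, $F$ and $q_L$ as before, reading $e_ix$, $f_jx$ and $Lx$ as scalar products and $z^n$ as $z_1^{n_1}\cdots z_d^{n_d}$. Inequalities between vectors are taken coordinatewise. Let $\mathcal{D}$ be the set of $x\in[0,1)^d$ such that $c\cdot x\geq1$ for some term $c$ of $\be$ or $\bff$.

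\begin{propo}[Delaygue, {\cite[Theorem 2$(i)$]{DelMulti}}]
If $\Delta\geq1$ on $\mathcal{D}$ and $L\leq c$ for some term $c$ of $\be$ or $\bff$, then $q_L(z)\in\Z[[z_1,\dots,z_d]]$.
\end{propo}

\begin{proof}
Since $\Delta$ vanishes on $[0,1)^d\setminus\mathcal{D}$, it is nonnegative everywhere. Let $x$ range over $[0,\infty)^d$, take $h(x)=H_{L\cdot x}$, and let sums over $1\leq k\leq x$ run over the nonzero $k\in\N^d$ with $k\leq x$. Replace the shift $x+p^s$ by all the shifts $x+p^sm$, $m\in\N^d$. Lemma \ref{lem:U} and Proposition \ref{prop} then hold with the same proofs, the exponent of $\omega$ being $(|\be|-|\bff|)\cdot m=0$. Likewise, \eqref{vanish} holds whenever $\{x\}\notin\mathcal{D}$. In Lemma \ref{lem:DD}, $m\mid n$ means that the integer $m$ divides every coordinate of $n$. In $\mathcal{A}_r$, take $x\in[0,p^r/M)^d$, where $M$ is the largest coordinate sum of a term of $\be$ or $\bff$. Sections \ref{sec:padic} and \ref{sec:i} now apply, with inductions on $n$ carried out on $n_1+\dots+n_d$.
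\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{On the integrality of factorial ratios and mirror maps}, arXiv:1802.08348.

\bibitem{BvS} V. V. Batyrev and D. van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi--Yau complete intersections in toric varieties}, Comm. Math. Phys. \textbf{168} (1995), 493--533.

\bibitem{BV1} F. Beukers and M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021); arXiv:1903.11155.

\bibitem{BV3} F. Beukers and M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not. (2023); arXiv:2105.14841.

\bibitem{Cheb} P. L. Chebyshev, \emph{M\'emoire sur les nombres premiers}, J. Math. Pures Appl. \textbf{17} (1852), 366--390.

\bibitem{Del} \'E. Delaygue, \emph{Crit\`ere pour l'int\'egralit\'e des coefficients de Taylor des applications miroir}, arXiv:0912.3776 (the version referred to here); J. Reine Angew. Math. \textbf{662} (2012), 205--252.

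\bibitem{DelRoots} \'E. Delaygue, \emph{Int\'egralit\'e des coefficients de Taylor de racines d'applications miroir}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 623--638.

\bibitem{DelMulti} \'E. Delaygue, \emph{A criterion for the integrality of the Taylor coefficients of mirror maps in several variables}, Adv. Math. \textbf{234} (2013), 414--452; arXiv:1108.4352.

\bibitem{DRR} \'E. Delaygue, T. Rivoal and J. Roques, \emph{On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps}, Mem. Amer. Math. Soc. \textbf{246} (2017); arXiv:1309.5902.

\bibitem{Dwork} B. Dwork, \emph{On $p$-adic differential equations IV: generalized hypergeometric functions as $p$-adic analytic functions in one variable}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 295--316.

\bibitem{GHHPS} S. Ganatra, A. Hanlon, J. Hicks, D. Pomerleano and N. Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

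\bibitem{KR} C. Krattenthaler and T. Rivoal, \emph{On the integrality of the Taylor coefficients of mirror maps}, Duke Math. J. \textbf{151} (2010), 175--218.

\bibitem{Landau} E. Landau, \emph{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) \textbf{19} (1900), 344--362.

\bibitem{LY} B. H. Lian and S.-T. Yau, \emph{Mirror maps, modular relations and hypergeometric series I}, arXiv:hep-th/9507151.

\bibitem{Morita} Y. Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 255--266.

\bibitem{PM} S. Pineda Montoya, \emph{Quadratic supercongruences for total-degree truncations of factorial-ratio series}, arXiv:2612.14385.

\bibitem{VM} D. Vargas-Montoya, \emph{$p$-Integrality of canonical coordinates}, arXiv:2306.03495.

\bibitem{Zudilin} W. Zudilin, \emph{Integrality of power expansions related to hypergeometric series}, Math. Notes \textbf{71} (2002), 604--616.

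\end{thebibliography}

\end{document}
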